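\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}^{+}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
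\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Bombieri--Vinogradov theorem for $\GL_n$]{A short proof of the Bombieri--Vinogradov theorem for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, L\"u, Thorner and Wang on the distribution in ray classes of the coefficients at prime ideals of a cuspidal automorphic representation of $\GL_n$ over a number field. The level of distribution is the same, the power of the logarithm that is lost is smaller, and no hypothesis on self-duality or self-twists is needed. We quote only the basic analytic properties of standard and Rankin--Selberg $L$-functions. The Siegel-type zero-free region and the large sieve inequality that we use are both proved in full.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
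\tableofcontents

\section{Introduction}

The primes are evenly spread over the reduced residue classes to a fixed modulus $q$, and for most purposes one wants to let $q$ grow. The Siegel--Walfisz theorem covers primes up to $x$ and moduli up to any power of $\log x$. The Bombieri--Vinogradov theorem goes much further on average: for each $A>0$ there is a $B>0$ with
\[
\sum_{q\leq x^{1/2}(\log x)^{-B}}\max_{(a,q)=1}\max_{y\leq x}\Big|\sum_{\substack{p\leq y\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p-\frac{y}{\phi(q)}\Big|\ll_A\frac{x}{(\log x)^A}.
\]
Gallagher \cite{Gallagher} and Vaughan \cite{Vaughan} showed how to obtain this directly from the large sieve and an identity for $L'/L$.

Versions in which the primes are weighted by Hecke eigenvalues were found for $\GL_2$ by Grupp, Perelli, Acharya, and Jiang and L\"u. Conditional versions for $\GL_n$ are due to Jiang and L\"u and to Wong. This history is recounted by Jiang, L\"u, Thorner and Wang \cite{JLTW}, who proved an unconditional theorem in every rank and over every number field. Our purpose is to give a simpler proof of their theorem.

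Let $F$ be a number field of degree $d$, and let $\mathfrak{F}_n$ be the set of cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$ with unitary central character. The Dirichlet coefficients of $L(s,\pi)$ are written $\lambda_\pi(\kn)$. For an integral ideal $\km$, let $\Cl(\km)$ be the narrow ray class group, $h(\km)$ its order, and $\phi_F(\km)=|(\cO_F/\km)^\times|$.

\begin{theorem}\label{thm:main}
Fix $n\geq 2$ and $\pi\in\mathfrak{F}_n$. Let $A>0$, $B=2(nd+1)(A+8)$ and $\eta=\max\{2,\frac n2\}$. For $x\geq 2$ and $Q=x^{1/\eta}(\log x)^{-B}$, we have
\[
\sum_{\N\km\leq Q}\frac{h(\km)}{\phi_F(\km)}\max_{(\ka,\km)=\cO_F}\max_{y\leq x}\Big|\sum_{\substack{\N\kp\leq y\\ \kp\equiv\ka\text{ in }\Cl(\km)}}\lambda_\pi(\kp)\Big|\ll_{\pi,A}\frac{x}{(\log x)^A},
\]
with an ineffective implied constant.
\end{theorem}

\begin{remark}~
\begin{enumerate}[1.]
\item Theorem 1.1 of \cite{JLTW} is this estimate with $B=2^{nd/4}(6A+12n+34)+2n-4$, for self-dual $\pi$ having no quadratic self-twist. That value of $B$ exceeds ours, since $12n+34>48$ and $3\cdot 2^{k/4}\geq k+1$ for $k\geq2$. So Theorem \ref{thm:main} contains their result.
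\item The condition $n\geq 2$ is tacit in \cite{JLTW}. A self-dual $\pi\in\mathfrak{F}_1$ is a real ray class character, and its conductor alone contributes $\gg x/\log x$ to the sum.
\end{enumerate}
\end{remark}

Characters of small conductor call for a zero-free region of Siegel's strength.

\begin{theorem}\label{thm:zfr}
Fix $n\geq 2$, $\pi\in\mathfrak{F}_n$ and $\epsilon>0$. If $\chi$ is a primitive ray class character of conductor $\kq_\chi$, then every zero $\beta+i\gamma$ of $L(s,\pi\otimes\chi)$ satisfies
\[
1-\beta\gg_{\pi,\epsilon}\big(\N\kq_\chi(2+|\gamma|)\big)^{-\epsilon},
\]
with an ineffective implied constant.
\end{theorem}

This statement is not new. It is a special case of a theorem of Harcos and Thorner \cite{HT}, who thereby removed the reason for the restrictions on $\pi$ in \cite{JLTW}. We prove it in about a page, using their auxiliary Dirichlet series. Every pole of that series has a zero of at least the same order at distance $1-\beta$ from it. We cancel the poles against these zeros by a rational factor, which alters the series by $O(1-\beta)$ on a line of absolute convergence, and then no residue is left to compute. This one step replaces the de la Vall\'ee Poussin region, the Landau--Page lemma, and the upper and lower bounds for $L$-values at $s=1$ in \cite[Section 4]{JLTW}.

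For characters of large conductor we use Vaughan's identity in its original analytic form \cite{Vaughan}. As in \cite{JLTW}, the exponent $\eta$ comes from the second moment of $L(\frac12+it,\pi\otimes\chi)$. The simplification lies in truncating $L'/L$ at the square of the conductor but $1/L$ at a mere power of $\log x$. Every product of three Dirichlet series that occurs then has a factor which can be bounded trivially, so we never estimate the coefficients of a product. This dispenses with the Schur polynomial inequalities, the separate Bombieri--Vinogradov theorem for $\lambda_\pi(\kn)$, and the bilinear form theorem with its Siegel--Walfisz hypothesis \cite[Sections 5, 7 and 8]{JLTW}. No result of \cite{JLTW} is used below.

\section{Properties of $L$-functions}

\subsection{Conventions}

We fix $n\geq2$ and $\pi\in\mathfrak{F}_n$, with conductor $\kq_\pi$ and contragredient $\tilde\pi$. Implied constants may depend on $F$, $\pi$, $A$ and $\epsilon$. We write $s=\sigma+it$.

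A \emph{character} is a primitive ray class character $\chi$, extended by zero to the ideals not coprime to $\kq_\chi$. Those with $\kq_\chi\mid\km$ induce exactly the characters of $\Cl(\km)$. Let $\cX(R)$ be the set of characters with $\N\kq_\chi\leq R$. Choosing totally positive representatives of residue classes gives an exact sequence
\begin{equation}\label{exact}
(\cO_F/\km)^\times\to\Cl(\km)\to\Cl(\cO_F)\to1.
\end{equation}
Hence $h(\km)\ll\phi_F(\km)$ and $|\cX(R)|\ll R^2$. Recall also that $\phi_F(\km)\gg\N\km/\log(2\N\km)$.

\subsection{Standard and Rankin--Selberg $L$-functions}

Write
\[
L(s,\pi)=\prod_\kp\prod_{j=1}^n(1-\alpha_j(\kp)\N\kp^{-s})^{-1},\qquad a(\kp^k)=\sum_{j=1}^n\alpha_j(\kp)^k.
\]
The four classical facts below are all that we need from the theory of automorphic forms. A convenient summary is \cite[Section 3]{HT}. The Euler products converge absolutely for $\sigma>1$, and the first two facts apply equally to the twists $\pi\otimes\chi\in\mathfrak{F}_n$.

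\begin{enumerate}[(L1)]
\item Put $\theta=\frac12-\frac1{n^2+1}$. At every place $v$, the local factor $L(s,\pi_v)$ has no pole in $\sigma>\theta$ \cite{LRS,MS}. In particular $|\alpha_j(\kp)|\leq\N\kp^\theta$. Also $L(s,\tilde\pi_v)=\overline{L(\bar s,\pi_v)}$.

\item The function $L(s,\pi)$ is entire \cite{GJ} and has no zero in $\sigma\geq1$ \cite{JS}. It satisfies
\[
\prod_vL(s,\pi_v)=\epsilon(\pi)q(\pi)^{1/2-s}\prod_vL(1-s,\tilde\pi_v),\qquad|\epsilon(\pi)|=1,
\]
and the arithmetic conductors of the twists obey $q(\pi\otimes\chi)\ll\N\kq_\chi^n$ \cite{BH}.

\item The Euler factor of $L(s,\pi\times(\tilde\pi\otimes\chi))$ at $\kp$ has at most $n^2$ parameters, each of modulus at most $\N\kp$. For $\kp\nmid\kq_\pi\kq_\chi$ they are $\alpha_i(\kp)\overline{\alpha_j(\kp)}\chi(\kp)$. This $L$-function is entire unless $\pi\otimes\chi=\pi$, in which case its only singularity is a simple pole at $s=1$ \cite{JPSS,MW}. Likewise $L(s,\chi)$ is entire, apart from a simple pole at $s=1$ when $\chi=1$.

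\item For some $K=K(n,d)$, each of $L(s,\chi)$, $L(s,\pi\otimes\chi)$, $L(s,\tilde\pi\otimes\chi)$ and $L(s,\pi\times(\tilde\pi\otimes\chi))$ is $\ll(\N\kq_\chi(2+|t|))^K$ for $-\frac12\leq\sigma\leq2$, provided that $s$ is at distance at least $\frac12$ from any pole. This is a weak form of the convexity bound.
\end{enumerate}

A superscript $\km$ means that the Euler factors at the primes dividing $\km$ are omitted. This multiplies an $L$-function by an entire function which is $\ll\N\km^{O(1)}$ for $\sigma\geq-\frac12$. After enlarging $K$, we therefore have, in the situation of (L4),
\begin{equation}\label{growth}
L^{\km}(s,\,\cdot\,)\ll(\N\km\,(2+|t|))^K\qquad\text{whenever }\kq_\chi\mid\km.
\end{equation}

\subsection{Coefficients}

Let $\lambda$, $\mu$ and $\Lambda$ be the Dirichlet coefficients of $L^{\kq_\pi}(s,\pi)$, of its reciprocal, and of its negative logarithmic derivative. Thus $\Lambda$ is supported on powers of primes $\kp\nmid\kq_\pi$, where $\Lambda(\kp^k)=a(\kp^k)\log\N\kp$. Let $r$ be the coefficients of $L^{\kq_\pi}(s,\pi\times\tilde\pi)$. The following inequalities are well known. They go back to a lemma of Soundararajan \cite{Sound}, and we prove them by recursion as in \cite[Section 3]{Jiang}.

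\begin{lemma}\label{lem:coeff}
We have $|\lambda(\kn)|,|\mu(\kn)|\leq r(\kn)^{1/2}$ and $|\Lambda(\kn)|\leq r(\kn)^{1/2}\log\N\kn$, as well as $|a(\kp^k)|^2\leq k\,r(\kp^k)$ for $\kp\nmid\kq_\pi$. The sums of $r(\kn)$ and of $r(\kn)^{1/2}$ over $\N\kn\leq Y$ are $O(Y)$.
\end{lemma}

\begin{proof}
For $\kp\nmid\kq_\pi$, logarithmic differentiation of the Euler factors gives
\[
k\,b(\kp^k)=\pm\sum_{l=1}^ka(\kp^l)b(\kp^{k-l})\quad(b=\lambda,\mu),\qquad k\,r(\kp^k)=\sum_{l=1}^k|a(\kp^l)|^2r(\kp^{k-l}).
\]
The Cauchy--Schwarz inequality and induction yield $|b(\kp^k)|^2\leq r(\kp^k)$, and we extend this by multiplicativity. The term $l=k$ yields the bounds for $a$ and $\Lambda$. Finally, moving the line of integration to $\sigma=\frac12$ shows that for $Y\geq1$,
\[
\sum_\kn r(\kn)e^{-\N\kn/Y}=\frac1{2\pi i}\int_{(2)}L^{\kq_\pi}(s,\pi\times\tilde\pi)\Gamma(s)Y^s\,ds\ll Y.
\]
Since $r^{1/2}\leq1+r$, the last assertion follows.
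\end{proof}

\subsection{$\GL_1$-twists}

If $\kp$ divides $\kq_\chi$ but not $\kq_\pi$, the Euler factor of $\pi\otimes\chi$ at $\kp$ is $1$. So for every character $\chi$,
\[
L_\chi(s):=L^{\kq_\pi}(s,\pi\otimes\chi)=L^{\kq_\pi\kq_\chi}(s,\pi\otimes\chi)=\sum_\kn\frac{\lambda(\kn)\chi(\kn)}{\N\kn^s}\qquad(\sigma>1).
\]
The coefficients of $1/L_\chi$ and $G_\chi:=-L_\chi'/L_\chi$ are $\mu\chi$ and $\Lambda\chi$. By (L2),
\begin{equation}\label{FE}
L_\chi(s)=\Theta_\chi(s)\overline{L_\chi(1-\bar s)},
\end{equation}
where
\[
\Theta_\chi(s)=\epsilon(\pi\otimes\chi)\,q(\pi\otimes\chi)^{1/2-s}\prod_{v\mid\infty\kq_\pi}\frac{L(1-s,\tilde\pi_v\otimes\bar\chi_v)}{L(s,\pi_v\otimes\chi_v)}.
\]
For $|\sigma|\leq\frac12$, (L1) shows that $\Theta_\chi$ is holomorphic and that the factors with $v\mid\kq_\pi$ are bounded. There are at most two possibilities for $\chi_v$ at each $v\mid\infty$, so Stirling's formula gives
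\begin{equation}\label{Theta}
\Theta_\chi(s)\ll\big(\N\kq_\chi^n(2+|t|)^{nd}\big)^{1/2-\sigma}\qquad(|\sigma|\leq\tfrac12).
\end{equation}

\section{Preliminary reductions}\label{sec:red}

Theorem \ref{thm:main} is trivial for bounded $x$, so from now on $x$ is large. Set
\[
\cL=\log x,\qquad V=\cL^{A+8},\qquad\text{so that}\qquad Q=x^{1/\eta}V^{-2nd-2}.
\]
Choose a smooth $g\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1-V^{-2}]$, vanishes on $[1,\infty)$, and has $g^{(j)}\ll_jV^{2j}$. Integrating by parts, we find for every $j\geq0$ that
\begin{equation}\label{mellin}
\hat g(s):=\int_0^\infty g(u)u^{s-1}\,du\ll_j|s|^{-1}(1+|s|/V^2)^{-j}\qquad(\tfrac12\leq\sigma\leq2).
\end{equation}
In particular, along any vertical line in this strip,
\begin{equation}\label{mellin2}
\int|\hat g(s)|\,dt\ll\cL,\qquad\int|\hat g(s)||s|^{nd}\,dt\ll V^{2nd}.
\end{equation}
Define
\begin{equation}\label{Sdef}
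S(\chi)=\max_{1\leq y\leq x}\Big|\sum_\kn\Lambda(\kn)\chi(\kn)g\Big(\frac{\N\kn}y\Big)\Big|=\max_{1\leq y\leq x}\Big|\frac1{2\pi i}\int_{(1+1/\cL)}G_\chi(s)\hat g(s)y^s\,ds\Big|.
\end{equation}
We shall deduce Theorem \ref{thm:main} from the next two statements, which are proved in Sections \ref{sec:final} and \ref{sec:LS} respectively.

\begin{theorem}\label{thm:smooth}
If $1\leq R\leq2Q$, then $\displaystyle\frac1R\sum_{\chi\in\cX(R)}S(\chi)\ll\frac{x\cL^5}V$.
\end{theorem}

\begin{lemma}\label{lem:LS}
Let $H,Y\geq1$ and $0<\Delta\leq1$. Let $\cX$ be a set of characters such that $\N(\kq_\chi\cap\kq_{\chi'})\leq H$ for all $\chi,\chi'\in\cX$. If the complex numbers $b(\kn)$ vanish unless $(1-\Delta)Y<\N\kn\leq Y$, then
\[
\sum_{\chi\in\cX}\Big|\sum_\kn b(\kn)\chi(\kn)\Big|^2\ll(\Delta Y+\Delta^{1-d}H)\sum_\kn|b(\kn)|^2.
\]
In particular, one may take $H=R^2$ when $\cX=\cX(R)$.
\end{lemma}

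\begin{proof}[Proof of Theorem \ref{thm:main}]
By partial summation, we may replace $\lambda_\pi(\kp)$ by $\lambda_\pi(\kp)\log\N\kp$. Put $\Delta=V^{-2}$ and $J_i=((1-\Delta)^{i+1}x,(1-\Delta)^ix]$ for $i\geq0$. If $1\leq y\leq x$, then two of these intervals cover $((1-\Delta)y,y]$. Hence, with congruences taken in $\Cl(\km)$,
\begin{equation}\label{three}
\begin{aligned}
\Big|\sum_{\substack{\N\kp\leq y\\ \kp\equiv\ka}}\lambda_\pi(\kp)\log\N\kp\Big|
&\leq\Big|\sum_{\kn\equiv\ka}\Lambda(\kn)g\Big(\frac{\N\kn}y\Big)\Big|+2\max_i\sum_{\substack{\N\kn\in J_i\\ \kn\equiv\ka}}|\Lambda(\kn)|\\
&\quad+\sum_{k\geq2}\sum_{\substack{\N\kp^k\leq x\\ \kp^k\equiv\ka}}|\Lambda(\kp^k)|+O(1).
\end{aligned}
\end{equation}
The $O(1)$ accounts for $\kp\mid\kq_\pi$ and contributes $O(Q)$ in all.

For the first two terms we pass to characters. Let $b$ range over any family of sequences supported on $\N\kn\leq x$ with $|b|\leq|\Lambda|$. In this range $\Lambda(\kn)\ll x^\theta\cL$, and only $O(\cL^2)$ prime powers fail to be coprime to $\km$. Also, the sum of $1/\phi_F(\km)$ over the multiples $\km$ of $\kq$ with $\N\km\leq Q$ is $\ll\cL^2/\N\kq$. Orthogonality and a dyadic division of the conductors therefore give
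\begin{equation}\label{tochar}
\begin{aligned}
&\sum_{\N\km\leq Q}\frac{h(\km)}{\phi_F(\km)}\sup_{\ka,b}\Big|\sum_{\kn\equiv\ka}b(\kn)\Big|
\ll\sum_{\N\km\leq Q}\frac1{\phi_F(\km)}\sum_{\kq_\chi\mid\km}\Big(\sup_b\Big|\sum_\kn b(\kn)\chi(\kn)\Big|+x^\theta\cL^3\Big)\\
&\qquad\qquad\ll\cL^3\max_{1\leq R\leq2Q}\frac1R\sum_{\chi\in\cX(R)}\sup_b\Big|\sum_\kn b(\kn)\chi(\kn)\Big|+x^{1/2+\theta}\cL^3.
\end{aligned}
\end{equation}
The last term is negligible, as $\theta<\frac12$. By Theorem \ref{thm:smooth}, the first term on the right of \eqref{three} thus contributes $\ll x\cL^8/V=x\cL^{-A}$.

For the second term, note that $R^2\ll\Delta^dx$. The Cauchy--Schwarz inequality and Lemmata \ref{lem:LS} and \ref{lem:coeff} give
\begin{align*}
\frac1R\sum_{\chi\in\cX(R)}\max_i\Big|\sum_{\N\kn\in J_i}|\Lambda(\kn)|\chi(\kn)\Big|
&\ll\Big(\sum_i\sum_{\chi\in\cX(R)}\Big|\sum_{\N\kn\in J_i}|\Lambda(\kn)|\chi(\kn)\Big|^2\Big)^{1/2}\\
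&\ll\Big(\Delta x\sum_{\N\kn\leq x}|\Lambda(\kn)|^2\Big)^{1/2}\ll\frac{x\cL}V,
\end{align*}
which is acceptable in \eqref{tochar}.

For the third term, fix a small $\epsilon>0$. We claim that for $k\geq2$ and $\N\km\leq x^{1/2}$,
\begin{equation}\label{powers}
h(\km)\cdot\#\{\kp:\N\kp^k\leq x,\ \kp^k\equiv\ka\}\ll x^{1/2+\epsilon}.
\end{equation}
This is clear if $k>1/\epsilon$, because then $\N\kp\leq x^\epsilon$. Suppose that $k\leq1/\epsilon$. The $k$-th powers have index at most $k^{d+1}$ in the unit group of each nonarchimedean completion of $F$. By \eqref{exact}, their index in $\Cl(\km)$ is $\ll\prod_{\kp\mid\km}k^{d+1}\ll x^\epsilon$, so $\kp^k\equiv\ka$ confines $\kp$ to $O(x^\epsilon)$ classes. If one class contains $\kappa$ ideals of norm at most $x^{1/2}$, apply Lemma \ref{lem:LS} to their indicator function, with $\cX=\{\chi:\kq_\chi\mid\km\}$, $H=Y=x^{1/2}$ and $\Delta=1$. This gives $h(\km)\kappa^2\ll x^{1/2}\kappa$, and \eqref{powers} follows. As $k\ll\cL$, the third term contributes $\ll x^{1/2+\theta+\epsilon}\cL^4$, which is negligible when $\epsilon<\frac12-\theta$.
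\end{proof}

\section{Zero-free regions}

\subsection{Earlier arguments}

Goldfeld \cite{Goldfeld} proved Siegel's theorem by integrating a Dirichlet series with nonnegative coefficients against a kernel whose pole is cancelled by one fixed zero. The residue at $s=1$ then yields a lower bound for an $L$-value. In \cite{JLTW} this is done for quadratic twists of $\pi$, and the other zeros are handled by the classical zero-free region. Harcos and Thorner \cite{HT,HT2} found a series that serves for all twists, even of Rankin--Selberg $L$-functions. Building on their work, Thorner \cite{Thorner} has used power sums to obtain uniformity in $\pi$.

Below, the integral is Goldfeld's, and $D(s)$ is the series of Harcos and Thorner with its ramified factors removed. The step that we have not seen elsewhere is the comparison of $D(s)$ with the entire function $D^*(s)$. It treats all poles at once, including those caused by self-twists.

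\subsection{Proof of Theorem \ref{thm:zfr}}

Fix $0<\delta\leq\frac14$. If no twist of $L(s,\pi)$ by a character vanishes in $\sigma>1-\delta$, there is nothing to prove. Otherwise, fix a character $\chi_0$ and a zero $\beta_0+i\gamma_0$ of $L(s,\pi\otimes\chi_0)$ with $\beta_0>1-\delta$. In this proof, implied constants may depend on these choices. By (L2) all zeros have real part less than $1$, so we need only consider zeros $\beta+i\gamma$ of $L(s,\pi\otimes\chi)$ with
\[
\beta_0<\beta<1.
\]

Put $C=\N\kq_\chi(2+|\gamma|)$ and $\km=\kq_\pi\kq_\chi\kq_{\chi_0}$. On ideals coprime to $\km$, define
\[
\omega(\kn)=\chi(\kn)\N\kn^{-i\gamma},\qquad\psi(\kn)=\chi_0(\kn)\N\kn^{-i\gamma_0}\,\overline{\omega(\kn)}.
\]
For $\xi\in\{1,\psi,\bar\psi\}$ and $\sigma>1$, let
\[
Z_\xi(s)=\exp\Big(\sum_{\kp\nmid\km}\sum_{k\geq1}\frac{|1+a(\kp^k)\omega(\kp^k)|^2\,\xi(\kp^k)}{k\,\N\kp^{ks}}\Big),\qquad D(s)=Z_1(s)^2Z_\psi(s)Z_{\bar\psi}(s).
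\]
Since $2+\psi+\bar\psi\geq0$, the Dirichlet coefficients $\lambda_D(\kn)$ of $D$ are nonnegative, and $\lambda_D(\cO_F)=1$. Thus for $X\geq1$,
\begin{equation}\label{positivity}
\frac1e\leq\sum_\kn\frac{\lambda_D(\kn)}{\N\kn^{\beta_0}}e^{-\N\kn/X}=\frac1{2\pi i}\int_{(1+\delta)}D(s)\Gamma(s-\beta_0)X^{s-\beta_0}\,ds.
\end{equation}

Write $\xi(\kn)=\nu(\kn)\N\kn^{-i\tau}$ with $\nu$ a character and $\tau\in\R$. Expanding the square gives
\[
Z_\xi(s-i\tau)=L^\km(s,\nu)\,L^\km(s,\pi\times(\tilde\pi\otimes\nu))\,L^\km(s+i\gamma,\pi\otimes\chi\nu)\,L^\km(s-i\gamma,\tilde\pi\otimes\bar\chi\nu).
\]
If $\pi\otimes\nu\neq\pi$, all four factors are entire, and we set $Z_\xi^*=Z_\xi$. If $\pi\otimes\nu=\pi$, the first two factors have at worst simple poles at $s=1$. In this case also $\tilde\pi\otimes\nu=\tilde\pi$, so the last two factors are $L^\km(s+i\gamma,\pi\otimes\chi)$ and $L^\km(s-i\gamma,\tilde\pi\otimes\bar\chi)$. These take conjugate values for real $s$, and so both vanish at $s=\beta$. Hence
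\[
Z_\xi^*(s):=Z_\xi(s)\Big(\frac{s+i\tau-1}{s+i\tau-\beta}\Big)^2=Z_\xi(s)\Big(1-\frac{1-\beta}{s+i\tau-\beta}\Big)^2
\]
is entire. The entire function $D^*=(Z_1^*)^2Z_\psi^*Z_{\bar\psi}^*$ has three properties.

\begin{enumerate}[(i)]
\item On $\sigma=1+\delta$ we have $D(s)-D^*(s)\ll1-\beta$. Indeed, $D(s)\ll1$ there by Lemma \ref{lem:coeff}, and each rational factor is $1+O(1-\beta)$.
\item $D^*(\beta_0)=0$. Indeed, $Z_\psi(s)$ contains the factor $L^\km(s+i\gamma_0,\pi\otimes\chi_0)$, while the $L$-functions and the rational factors have poles only on the lines $\sigma=1$ and $\sigma=\beta$.
\item $D^*$ grows polynomially in $\frac12\leq\sigma\leq2$, and $D^*(\frac12+it)\ll(C(2+|t|))^{16K}$. This follows from \eqref{growth}, the rational factors being bounded on $\sigma=\frac12$.
\end{enumerate}

By (i), replacing $D$ with $D^*$ in \eqref{positivity} costs $O((1-\beta)X^{2\delta})$. By (ii), the new integral can be moved to $\sigma=\frac12$ without meeting a pole. Since $\beta_0>\frac34$, (iii) then gives
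\[
1\ll(1-\beta)X^{2\delta}+C^{16K}X^{-1/4}.
\]
Taking $X$ to be a large constant multiple of $C^{64K}$, we obtain $1-\beta\gg C^{-128K\delta}$. As $\delta$ may be arbitrarily small, the theorem is proved. \qed

\subsection{Characters of small conductor}

\begin{corollary}\label{cor:SW}
If $\chi\in\cX(V)$, then $S(\chi)\ll x\cL^2V^{-2}$.
\end{corollary}

\begin{proof}
Let $\delta=\cL^{-1/2}$, and let $s_0=1+\delta+it_0$ with $|t_0|\leq V^4$. As $x$ is large, Theorem \ref{thm:zfr} with $\epsilon=1/(20(A+8))$ shows that $L_\chi$ has no zero in the disc $|s-s_0|\leq4\delta$. In this disc $\log|L_\chi(s)|\leq O(\log V)$ by \eqref{growth}, and $\log L_\chi(s_0)\ll1/\delta$ by Lemma \ref{lem:coeff}. The Borel--Carath\'eodory theorem gives $G_\chi(s)\ll\delta^{-2}=\cL$ for $|s-s_0|\leq2\delta$. On the whole line $\sigma=1+1/\cL$ we have $G_\chi(s)\ll\cL^2$ by Lemma \ref{lem:coeff}. Move the part $|t|\leq V^4$ of the integral in \eqref{Sdef} to $\sigma=1-\delta$. By \eqref{mellin2} and \eqref{mellin} with $j=1$,
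\[
S(\chi)\ll x^{1-\delta}\cL^2+x\cL^2V^{-2}.
\]
Finally, $x^{-\delta}=e^{-\sqrt{\cL}}\ll V^{-2}$.
\end{proof}

\section{Large sieve estimates}\label{sec:LS}

For $\Delta=1$ and $\cX=\cX(R)$, Lemma \ref{lem:LS} is due to Huxley \cite{Huxley}. Short intervals were needed only to remove the smoothing in \eqref{three}. The familiar proof of the large sieve by duality and Poisson summation (see \cite{Montgomery}) gives this case as well.

\begin{proof}[Proof of Lemma \ref{lem:LS}]
We may restrict $\kn$ to one class of $\Cl(\cO_F)$. Then $\kn=\alpha\kb^{-1}$, where $\kb$ is a fixed ideal and $\alpha\in\kb$ is totally positive. View $\kb$ as a lattice in $F\otimes\R\cong\R^d$. By the unit theorem, we can choose one $\alpha$ for each $\kn$ so that $\N\kn^{-1/d}\alpha$ lies in a fixed compact part of the smooth hypersurface $\N z=\N\kb$. In our range $\N\kn^{1/d}=Y^{1/d}(1+O(\Delta))$. So the chosen $\alpha$ are covered by $O(\Delta^{1-d})$ balls of radius
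\[
\rho=c\,(\Delta Y^{1/d}+H^{1/d}),
\]
where $c$ is a large constant. Let $z_i$ be the centres. Fix a Schwartz function $\Phi\geq0$ that is at least $1$ on the unit ball and has compactly supported Fourier transform, and put $W(z)=\sum_i\Phi((z-z_i)/\rho)$. Then $W\geq1$ at each chosen $\alpha$, and $\int W\ll\Delta Y+\Delta^{1-d}H$.

For totally positive $\alpha\in\kb$, the value $\chi(\alpha\kb^{-1})$ depends only on $\alpha$ modulo $\kq_\chi\kb$. It therefore extends to a periodic function $f_\chi$ on $\kb$. Given $\chi,\chi'\in\cX$, let $\kl=\kq_\chi\cap\kq_{\chi'}$, and let $m(\chi,\chi')$ be the mean of $f_\chi\overline{f_{\chi'}}$ over $\kb/\kl\kb$. The dual of the lattice $\kl\kb$ under the trace form is a fractional ideal of norm $\gg1/H$, so its nonzero vectors have length $\gg H^{-1/d}$. If $c$ is large enough, they lie outside the support of $\widehat W$. Poisson summation on each coset of $\kl\kb$ then gives
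\[
\sum_{\alpha\in\kb}W(\alpha)f_\chi(\alpha)\overline{f_{\chi'}(\alpha)}=\frac{m(\chi,\chi')}{\operatorname{vol}(\R^d/\kb)}\int W.
\]
Multiplication by a totally positive $u\in\cO_F$ coprime to $\kl$ permutes $\kb/\kl\kb$, whence $m(\chi,\chi')=\chi((u))\overline{\chi'((u))}\,m(\chi,\chi')$. By \eqref{exact}, the mean vanishes unless $\chi\overline{\chi'}$ is a character of $\Cl(\cO_F)$. This leaves $O(1)$ choices of $\chi'$ for each $\chi$. Consequently, for any complex numbers $e_\chi$,
\[
\sum_\kn\Big|\sum_{\chi\in\cX}e_\chi\chi(\kn)\Big|^2\leq\sum_{\alpha\in\kb}W(\alpha)\Big|\sum_{\chi\in\cX}e_\chi f_\chi(\alpha)\Big|^2\ll(\Delta Y+\Delta^{1-d}H)\sum_{\chi\in\cX}|e_\chi|^2,
\]
where $\kn$ runs over the given class and range. This is the dual form of the lemma.
\end{proof}

For the rest of the paper, let $1\leq R\leq2Q$ and write $\|u_\chi\|=(\sum_{\chi\in\cX(R)}|u_\chi|^2)^{1/2}$. The variable $Y$ will run over $1,2,4,\dots$. If $|b(\kn)|\leq r(\kn)^{1/2}$ and $\frac12\leq\sigma\leq2$, then Lemma \ref{lem:coeff} and Lemma \ref{lem:LS} with $\Delta=1$ give
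\begin{equation}\label{block}
\Big\|\sum_{Y/2<\N\kn\leq Y}\frac{b(\kn)\chi(\kn)}{\N\kn^s}\Big\|\ll(R+Y^{1/2})Y^{1/2-\sigma}.
\end{equation}
If instead $|b|\leq|\Lambda|$, the same holds with an extra factor $\log 2Y$.

The next lemma corresponds to the second moment bound in \cite[Section 6]{JLTW}. We use Ramachandra's method \cite{Ramachandra}, which needs only an upper bound for the conductor.

\begin{lemma}\label{lem:moment}
For $\sigma=\frac12$, we have
\[
\|L_\chi(s)\|\ll R^{\eta/2}|s|^{nd}\cL^2,\qquad\|L_\chi'(s)\|\ll R^{\eta/2}|s|^{nd}\cL^3.
\]
\end{lemma}

\begin{proof}
Let $X=R^\eta$, so that $R\leq X^{1/2}$, $R^n\leq X^2$ and $\log X\ll\cL$. For $j=1,2$, put
\[
I_j=\frac1{2\pi i}\Big(\int_{(1)}-\int_{(-1)}\Big)L_\chi(s+w)X^we^{w^2}\frac{dw}{w^j}.
\]
Then $I_1=L_\chi(s)$ and $I_2=L_\chi'(s)+L_\chi(s)\log X$. It suffices to show that $\|I_j\|\ll X^{1/2}|s|^{nd}\cL^2$.

Let $L_{\chi,Y}$ be the part of the series $L_\chi$ with $Y/2<\N\kn\leq Y$. By \eqref{FE}, the function $L_\chi(s+w)$ equals
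\[
\sum_YL_{\chi,Y}(s+w)\quad\text{on }\re w=1,\qquad\sum_Y\Theta_\chi(s+w)\overline{L_{\chi,Y}(1-\bar s-\bar w)}\quad\text{on }\re w=-1.
\]
Move the terms with $Y\leq X$ to the lines $\re w=1/\cL$ and $\re w=-1/\cL$ respectively. No pole is crossed. By \eqref{block} and \eqref{Theta}, on $\re w=\pm u$ with $0<u\leq1$, the $Y$-th term multiplied by $X^w$ has norm
\[
\ll(R+Y^{1/2})(X/Y)^u\,|s|^{nd}(2+|\im w|)^{nd}.
\]
On the left line we have used $R^{nu}X^{-u}\leq X^u$. The sum of $(R+Y^{1/2})(X/Y)^u$ is $\ll X^{1/2}\cL$ over $Y\leq X$, where $u=1/\cL$, and $\ll X^{1/2}$ over $Y>X$, where $u=1$. On each of the four lines, the integral of $(2+|\im w|)^{nd}|e^{w^2}w^{-j}|$ is $\ll\cL$. Minkowski's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:final}

For $R\leq V$, the theorem follows from Corollary \ref{cor:SW} and $|\cX(R)|\ll R^2$. Suppose that $V<R\leq2Q$, and put
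\[
P_\chi(s)=\sum_{\N\kn\leq R^2}\frac{\Lambda(\kn)\chi(\kn)}{\N\kn^s},\qquad M_\chi(s)=\sum_{\N\kn\leq V^2}\frac{\mu(\kn)\chi(\kn)}{\N\kn^s}.
\]
We suppress $\chi$ and $s$ from the notation. Since $GL=-L'$, we have Vaughan's identity
\[
G=T_1+T_2,\qquad T_1=(G-P)(L^{-1}-M)L,\qquad T_2=P-PLM-L'M.
\]
Insert this in \eqref{Sdef}. The function $T_2$ is entire and of polynomial growth, so its integral may be moved to $\sigma=\frac12$. Thus
\begin{equation}\label{split}
S(\chi)\ll x\int_{(1+1/\cL)}|T_1\hat g|\,dt+x^{1/2}\int_{(1/2)}|T_2\hat g|\,dt.
\end{equation}

\subsection{The average of $T_1$}

Let $\sigma=1+1/\cL$. Lemma \ref{lem:coeff} gives the pointwise bound $L\ll\cL$, and \eqref{block} gives
\[
\|G-P\|\ll\sum_{Y>R^2}\frac{\log2Y}{Y^{1/\cL}}\ll\cL^2,\qquad
\|L^{-1}-M\|\ll\sum_{Y>V^2}\Big(\frac R{Y^{1/2}}+\frac1{Y^{1/\cL}}\Big)\ll\frac RV+\cL.
\]
Since $R>V$, the Cauchy--Schwarz inequality yields
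\begin{equation}\label{T1}
\frac1R\sum_{\chi\in\cX(R)}|T_1|\ll\frac{\cL^4}V.
\end{equation}

\subsection{The average of $T_2$}

Let $\sigma=\frac12$. Lemma \ref{lem:coeff} gives the pointwise bound $M\ll V$, and \eqref{block} gives $\|P\|\ll R\cL^2$. Also $\|1\|\ll R$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:moment},
\begin{equation}\label{T2}
\frac1R\sum_{\chi\in\cX(R)}|T_2|\ll\frac{\|1\|\,\|P\|+V\|P\|\,\|L\|+V\|1\|\,\|L'\|}R\ll VR^{\eta/2}|s|^{nd}\cL^4.
\end{equation}

\subsection{Conclusion}

Combining \eqref{split}--\eqref{T2} with \eqref{mellin2}, we obtain
\[
\frac1R\sum_{\chi\in\cX(R)}S(\chi)\ll\frac{x\cL^5}V+x^{1/2}R^{\eta/2}V^{2nd+1}\cL^4.
\]
As $R\leq2Q$ and $\eta\geq2$, we have $R^{\eta/2}\ll x^{1/2}V^{-2nd-2}$, so the second term is $\ll x\cL^4/V$. This proves Theorem \ref{thm:smooth}, and with it Theorem \ref{thm:main}. \qed

\end{document}
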